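\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\s}{\mathbf s}
\newcommand{\bb}{\mathbf b}
\newcommand{\p}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
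\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title[Kac--Moody multiple Dirichlet series]{Kac--Moody multiple Dirichlet series over function fields of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chinta and Gunnells continued the degree $n$ Weyl group multiple Dirichlet series of a finite root system. We treat all symmetrizable Kac--Moody root systems over global function fields, using the axiomatic coefficients. Over $\F_q(t)$, for $n$ a prime power, the series is meromorphic on the whole domain of convergence of the Weyl--Kac denominator product. For general $n$ it is meromorphic on that domain up to explicit hyperplanes attached to the imaginary roots. Over a function field of arbitrary genus we prove the same in the dominant chamber. In all cases the polar hyperplanes are indexed by positive roots.
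\end{abstract}

\maketitle

\section{Introduction}

The main theorem of Chinta and Gunnells \cite{CG} attaches to a finite root system and an integer $n$ a multiple Dirichlet series built from $n$-th order Gauss sums. The series is meromorphic on $\C^r$ and has functional equations under the Weyl group. Higher moments of $L$-functions lead to infinite root systems, for which the natural domain is the interior of the Tits cone. There the functional equations no longer give the continuation, since the translates of the region of convergence stay far from the center of the cone. In this paper we continue such series over function fields by a different method.

Let $\Phi$ be a symmetrizable Kac--Moody root system with simple roots $\alpha_1,\dots,\alpha_r$ and Weyl group $W$. Fix an invariant form for which each $\|\alpha_i\|^2$ is a positive integer. For $\beta=\sum k_i\alpha_i$ in the root lattice and $\s\in\C^r$, put
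\[
m(\beta)=\frac{n}{\gcd(n,\|\beta\|^2)},\qquad \beta(\s)=\sum k_i(s_i-1),\qquad u^\beta=q^{-\beta(\s)}.
\]
We assume throughout that $m(\alpha_i)>1$ for all $i$, so that the Gauss sums are nontrivial, and that $q\equiv1$ modulo $4$ and modulo $2n$.

When $W$ is infinite the functional equations do not determine the coefficients $H$. We make the axiomatic choice of Diaconu--Pa\c{s}ol \cite{DP} and Sawin \cite{Saw}, which includes the series of finite type \cite{SW}. Over $\F_q(t)$ it gives
\begin{equation}\label{eq:Z}
Z(\s)=\sum_{c_1,\dots,c_r\ \mathrm{monic}}\frac{H(c_1,\dots,c_r)}{\prod|c_i|^{s_i}}.
\end{equation}
For any function field $F$ with constant field $\F_q$, Section~\ref{sec:H} defines a series $Z_F(\s)$ that involves all places of $F$. It depends on $r$ divisors and $r$ differentials, which replace the data $\Psi$ and $\mathbf m$ of \cite{CG}.

For infinite $W$ the following is known.
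\begin{enumerate}
\item \cite{LZ} The construction of \cite{CG} extends to all $\Phi$ over number fields. The series continues to the convex region obtained from absolute convergence and the functional equations.
\item \cite{BD,Wh,DPP} Over $\F_q(t)$ there are continuation results for $n=2$ and simply-laced affine $\Phi$. For $D_4^{(1)}$ they reach the whole Tits cone.
\item \cite{BDPW,MPPRW} For large $q$ one has the main term of every moment of quadratic $L$-functions over $\F_q(t)$. This concerns the first pole for $n=2$ and a star-shaped diagram.
\item \cite{SW,PW} The series \eqref{eq:Z} has functional equations, and the Chinta--Gunnells averages over $W$ are meromorphic on the interior of the Tits cone.
\end{enumerate}

Let $Y$ be the interior of the set of $\s$ with $\sum_{\alpha>0}\mult(\alpha)|u^\alpha|<\infty$. This is the domain of the Weyl--Kac denominator product \cite[\S10.6]{Kac}. If $n$ is a prime power, put $\Omega=Y$. Otherwise put
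\[
\Omega=\{\s\in Y:\ \re\beta(\s)>1/m(\beta)\text{ for all imaginary roots $\beta>0$ with $m(\beta)>1$}\}.
\]
The set $\Omega$ is open, convex and $W$-invariant. Let $\Omega^+$ be its intersection with the chamber $\re s_i>1$. Our result is the following (cf.~Theorem~\ref{thm:main}).

\begin{theorem}\label{thm:intro}
The series $Z(\s)$ has a meromorphic continuation to $\Omega$. For every function field $F$ with constant field $\F_q$, the series $Z_F(\s)$ has a meromorphic continuation to $\Omega^+$. In both cases the poles lie on the hyperplanes
\[
m(\alpha)\,\alpha(\s)\equiv1\pmod{2\pi i/\log q},\qquad \alpha\text{ a positive root},
\]
and those with $\alpha$ real are at most simple.
\end{theorem}

In finite type $\Omega=\C^r$, and in affine type $\Omega$ is the interior of the complexified Tits cone. In every type $Y$ contains the region $\sum q^{1-\re s_i}<1$, and so it exhausts the interior of the Tits cone as $q\to\infty$. The region does not depend on the genus of $F$. We do not reach the whole Tits cone for fixed $q$ in indefinite type, and we prove nothing over number fields.

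The method is to build the denominator of $Z$ into a sheaf. The coefficients $H$ are traces on an intersection complex $\cI$, and the poles come from its cohomology in high degree. We enlarge $\cI$ to a perverse sheaf $\cG$ by taking the full direct image along the loci where a single $c_i$ has a repeated root. The weight filtration shows that the series of $\cG$ is $Z$ divided by a product of zeta functions. The cohomology of $\cG$ is governed by a Hopf algebra without zero divisors, and we show that little of it lies in high degree. In positive genus the zeros of the zeta functions would stop the continuation. We remove them by passing to a subcomplex of the weight spectral sequence.

Several ingredients come from earlier work. The dictionary between sheaves and Hopf algebras is due to Kapranov and Schechtman \cite{KS}, and was applied to these series in \cite{SW}. Ma \cite{Ma} uses the cohomology of shuffle algebras to bound character sums. Our enlargement is modeled on the De~Concini--Kac form of a quantum group, as it appears in \cite{GK,An,Gai}. We also use slope subalgebras as in \cite{Ne}, PBW degenerations as in \cite{MPSW}, and Feigin's homomorphisms \cite{Be}. The reduction modulo $p$ of a local system of $p$-power order is familiar from \cite{PS}.

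Section~\ref{sec:prelim} contains two lemmas on graded bialgebras, and Section~\ref{sec:hopf} applies them to the algebra we need. Section~\ref{sec:H} defines the coefficients, Section~\ref{sec:G} studies $\cG$, and Section~\ref{sec:mds} proves the theorem. Section~\ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:prelim}

Let $Q$ be the root lattice, $Q_+$ its positive cone, and $|\beta|$ the height of $\beta$. Put $M_{ii}=\|\alpha_i\|^2$ and $M_{ij}=2\langle\alpha_i,\alpha_j\rangle$ for $i\ne j$, so that $M_{ii}\mid M_{ij}$. Put $m_i=m(\alpha_i)$ and $Q'=\bigoplus\Z m_i\alpha_i$, and let $Q'_+$ be the set of nonzero elements of $Q'\cap Q_+$. Then
\begin{equation}\label{eq:central}
n\mid\gamma_iM_{ij}\quad\text{for all $i,j$ and all }\gamma=\textstyle\sum\gamma_i\alpha_i\in Q'.
\end{equation}
In particular $m(\gamma)=1$ for $\gamma\in Q'$.

A \emph{ray} is the set of elements of $Q_+$ on a rational half-line. A real root has multiplicity one and is the only root on its ray. Every nonzero element on the ray of an imaginary root is an imaginary root \cite[Ch.~5]{Kac}. We say that $y\in\R_{>0}^r$ lies in $Y$, $\Omega$ or $\Omega^+$ if $y_i=|q^{1-s_i}|$ for some $\s$ in that set. If $y\in Y$, then $y^\beta<1$ for all imaginary $\beta>0$, and
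\[
h_{\mathrm{im}}(y)=\prod_{\beta>0\text{ imaginary}}(1-y^\beta)^{-\mult\beta}<\infty.
\]

We will use the following remark several times. Let $V$ be graded by $Q_+\smallsetminus\{0\}$ with finite-dimensional components. Then
\begin{equation}\label{eq:ext}
(\Lambda^aV)_\beta\neq0\quad\Longrightarrow\quad a=o(|\beta|)\ \text{ as }|\beta|\to\infty,
\end{equation}
because only finitely many basis vectors have height below a given bound.

Let $b$ be a bicharacter of $Q$ with values in a field $K$. By a \emph{bialgebra} we mean a $Q_+$-graded algebra and coalgebra $R$, with $R_0=K$ and $\dim R_\beta<\infty$, whose coproduct $\Delta$ is multiplicative for the product
\[
(x_1\otimes x_2)(x_1'\otimes x_2')=b(\deg x_2,\deg x_1')\,x_1x_1'\otimes x_2x_2'.
\]
Write
\[
h_R(y)=\sum\dim R_\beta\,y^\beta,\qquad P_R(t,y)=\sum\dim\Tor^R_j(K,K)_\beta\,t^jy^\beta,
\]
and let $\preceq$ denote coefficientwise inequality. The bar complex shows that $P_R(-1,y)=h_R(y)^{-1}$. It also shows that $P_R\preceq P_{\gr R}$ for any multiplicative filtration that is finite in each degree.

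\begin{lemma}\label{lem:rays}
For each ray $\varrho$ there is a subalgebra $R_\varrho\subset R$ with degrees in $\varrho$, such that
\[
h_R=\prod_\varrho h_{R_\varrho},\qquad P_R\preceq\prod_\varrho P_{R_\varrho}.
\]
The components of $\Delta$ with both degrees in $\varrho$ make $R_\varrho$ a bialgebra. If $R'\subset R$ is a sub-bialgebra, then $R'_\varrho=R'\cap R_\varrho$.
\end{lemma}

\begin{proof}
Fix an injective homomorphism $\theta\colon Q\to\R$, and call $\theta(\beta)/|\beta|$ the slope of $\beta$. The slope determines the ray. For a sequence $\bb=(\beta_1,\dots,\beta_k)$ in $Q_+$, let $\Delta_\bb$ be the corresponding component of the iterated coproduct, and put
\[
\varphi_\bb(t)=\max_{0\le a\le k}\bigl(t|\beta_1+\dots+\beta_a|-\theta(\beta_1+\dots+\beta_a)\bigr).
\]
Order these piecewise linear functions by comparing them just to the right of the point where they first separate. This total order respects sums and refines the pointwise order. Call $\bb$ \emph{convex} if its terms are nonzero and have strictly increasing slopes. Every sequence refines a unique convex sequence with the same $\varphi$. Convex sequences can be added ray by ray, and $\varphi$ is additive on them.

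For convex $\tau$, let $F_\tau$ be the space of $x$ of degree $\sum\tau$ such that $\Delta_\bb x\ne0$ implies $\varphi_\bb\le\varphi_\tau$. Put $R_\varrho=\bigoplus_{\beta\in\varrho}F_{(\beta)}$. Thus $x\in R_\varrho$ means that no left factor of $\Delta x$ has slope less than that of $\varrho$. The last two assertions follow from this description and coassociativity.

The component $\Delta_\bb(xx')$ is a sum of terms $\Delta_{\bb'}(x)\Delta_{\bb''}(x')$ with $\bb=\bb'+\bb''$ termwise, and $\varphi_\bb\le\varphi_{\bb'}+\varphi_{\bb''}$ pointwise. Hence $F_\tau F_{\tau'}\subset F_{\tau+\tau'}$. If $x\in F_\tau$, $x'\in F_{\tau'}$ and $\bb=\tau+\tau'$, then equality must hold throughout. This forces $\bb'=\tau$ and $\bb''=\tau'$, up to zero terms.

The map $\Delta_\tau$ is injective on $\gr_\tau R$. Its image lies in $\bigotimes_\varrho R_\varrho$, since otherwise some refinement $\bb$ of $\tau$ with $\varphi_\bb>\varphi_\tau$ would not kill $F_\tau$. So the $\Delta_\tau$ define an injective algebra map from $\gr R$ to the $b$-twisted tensor product of the $R_\varrho$. Its image contains each $R_\varrho$, so it is an isomorphism. The K\"unneth formula finishes the proof.
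\end{proof}

A power series with constant term $1$ is in only one way a product of such series supported on rays. Hence $h_R$ determines each $h_{R_\varrho}$.

\begin{lemma}\label{lem:pbw}
Let $K=\C$. There are degrees $\beta_z\neq0$ and heights $2\le N_z\le\infty$ such that
\[
h_R=\prod_z\frac{1-y^{N_z\beta_z}}{1-y^{\beta_z}},\qquad
P_R\preceq\prod_z\frac{1+ty^{\beta_z}}{1-t^2y^{N_z\beta_z}},
\]
where $y^{\infty\beta}=0$. If $N_z$ is finite, it is the order of $b(\beta_z,\beta_z)$.
\end{lemma}

\begin{proof}
Replace $R$ by its associated graded for the powers of the augmentation ideal. It is then generated by primitive elements, and only finitely many of them matter in a given degree. Kharchenko's theorem \cite{Kh} gives a set of Lyndon words $z$, with heights as stated, having the following property. The words that are not leading words of relations are the nonincreasing products of the $z$ in which each $z$ occurs fewer than $N_z$ times. This gives $h_R$.

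Degenerate $R$ to the monomial algebra with these words as basis, and filter that algebra by the number of Lyndon factors. A product of $k$ Lyndon words has at most $k$ Lyndon factors, with equality exactly when it is nonincreasing. So the associated graded algebra has generators $z$ and relations $z^{N_z}=0$ and $zz'=0$ for $z<z'$. Its Anick chains \cite{Ani} are the increasing concatenations of chains of the algebras $\C[z]/(z^{N_z})$. Counting them gives the bound for $P_R$.
\end{proof}

\section{A Hopf algebra}\label{sec:hopf}

Let $\zeta$ be a primitive $n$-th root of unity, and choose a square root $\zeta^{1/2}$. If $n$ is a power of a prime $p$, choose it of $p$-power order. Take $b(\beta,\beta')=(\zeta^{1/2})^{2\langle\beta,\beta'\rangle}$, so that $b(\beta,\beta)$ has order $m(\beta)$.

Let $\Sh$ be the quantum shuffle algebra on letters $x_i$ of degree $\alpha_i$; it is the graded dual of the free algebra. The Nichols algebra $B\subset\Sh$ is generated by the letters. Let $U\subset\Sh$ be the larger subalgebra generated by all the one-letter words $x_ix_i\cdots x_i$, and let $A$ be the graded dual of $U$. Then $A$ is a bialgebra generated in height one.

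\begin{prp}\label{prp:A}
We have $h_A\preceq\prod_{\alpha>0}(1-y^\alpha)^{-\mult\alpha}$. The series $P_A(\sqrt q,y)$ converges for $y\in\Omega$.
\end{prp}

\begin{proof}
Let $\mathbf f$ be Lusztig's integral form over $\Z[v^{\pm1}]$ for the Cartan datum $i\cdot j=2\langle\alpha_i,\alpha_j\rangle$. It is generated by the divided powers of its generators. It is a free module with Hilbert series $\prod_{\alpha>0}(1-y^\alpha)^{-\mult\alpha}$ \cite[Ch.~14 and Theorem~33.1.3]{Lu}. For a field $K$ over $\Z[v^{\pm1}]$, let $A^\sharp_K$ be the graded dual of $\mathbf f\otimes K$. Write $A^\sharp$ when $K=\C$ and $v=\zeta^{1/2}$. The map from $\mathbf f$ to the shuffle algebra \cite{Ro} sends divided powers to unit multiples of one-letter words. So $U$ is a quotient of $\mathbf f\otimes\C$, and $A$ is a sub-bialgebra of $A^\sharp$. This proves the first assertion.

Every $A_K^\sharp$ is a domain. Indeed, let $\Gamma_i$ be the span of the divided powers of the $i$-th generator. The product map $\Gamma_{i_1}\otimes\dots\otimes\Gamma_{i_k}\to\mathbf f\otimes K$ is a coalgebra map. Its dual is an algebra map from $A^\sharp_K$ to a polynomial ring in $k$ variables that commute up to scalars. For a suitable long sequence $i_1,\dots,i_k$, this map is injective up to any given height.

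Now apply Lemma~\ref{lem:rays}. We have $A_\varrho\subset A^\sharp_\varrho$ and
\begin{equation}\label{eq:ray}
h_{A^\sharp_\varrho}=\prod_{\alpha\in\varrho}(1-y^\alpha)^{-\mult\alpha}.
\end{equation}
Rays without roots contribute nothing. On the ray of a real root $\alpha$, the algebra $A_\varrho^\sharp$ is a domain with one-dimensional components, so it is $\C[x]$ with $x$ primitive. By the $q$-binomial formula its sub-bialgebras are
\begin{equation}\label{eq:three}
\C,\qquad\C[x^{m(\alpha)}],\qquad\C[x].
\end{equation}
Hence $P_{A_\varrho}\preceq1+t(y^\alpha+y^{m(\alpha)\alpha})$, and the product of these factors converges on $Y$. On the imaginary rays we use Lemma~\ref{lem:pbw}. The $\beta_z$ are imaginary roots, and $\sum y^{\beta_z}\le h_{\mathrm{im}}(y)$. Therefore $P_A(t,y)$ converges whenever $y\in Y$ and
\begin{equation}\label{eq:cond}
t^2y^{m(\beta)\beta}<1\quad\text{for all imaginary $\beta>0$ with $m(\beta)>1$.}
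\end{equation}
This proves the proposition when $n$ is not a prime power. It also shows that $P_A(1,y)$ always converges on $Y$.

Suppose that $n$ is a power of $p$. There is a ring map $\Z[\zeta^{1/2}]\to\F_p$ sending $\zeta^{1/2}$ to $1$. For $K=\F_p$ and $v=1$, the bialgebra $\mathbf f\otimes K$ is an ordinary Hopf algebra generated by cocommutative Hopf subalgebras. So $A^\sharp_{\F_p}$ is a commutative connected graded Hopf algebra. It is a domain, so by Borel's structure theorem \cite[Theorem~7.11]{MM} it is a polynomial ring. By \eqref{eq:ext}, its $\Tor_j$ vanishes in degree $\beta$ unless $j=o(|\beta|)$. In each degree the bar complex over $\Z[\zeta^{1/2}]$ is finite and free, so the same vanishing holds for $A^\sharp$.

Finally, $A^\sharp$ is free over $A$; the proof of \cite[Theorem~4.4]{MM} is unchanged by the scalars $b$. Thus $\Tor^A(\C,\C)=\Tor^{A^\sharp}(\C\otimes_AA^\sharp,\C)$. Filtering $\C\otimes_AA^\sharp$ by height gives the same vanishing for $A$. So the coefficient of $y^\beta$ in $P_A(\sqrt q,y)$ is at most $q^{o(|\beta|)}$ times that in $P_A(1,y)$. Since $Y$ is open, $P_A(\sqrt q,y)$ converges on $Y$.
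\end{proof}

The next lemma will locate the poles.

\begin{lemma}\label{lem:e}
Suppose that $h_A=h_B\prod_{\gamma\in Q'_+}(1-y^\gamma)^{-e_\gamma}$ with integers $e_\gamma\ge0$. If $e_\gamma\ne0$, then $\gamma=m(\alpha)\alpha$ for a positive root $\alpha$, and $e_\gamma=1$ if $\alpha$ is real. Moreover $\sum e_\gamma y^\gamma$ converges on $Y$.
\end{lemma}

\begin{proof}
On each ray we have $h_{A_\varrho}=h_{B_\varrho}\prod_{\gamma\in\varrho}(1-y^\gamma)^{-e_\gamma}$. By \eqref{eq:ray}, only rays containing roots occur. If $\gamma$ is on an imaginary ray, it is a root with $m(\gamma)=1$. These $\gamma$ contribute at most $h_{\mathrm{im}}(y)$ to the sum.

Let $\varrho$ contain a real root $\alpha$, and put $m=m(\alpha)>1$. The coefficients of $h_{A_\varrho}$ are at most $1$. So at most one $\gamma=k\alpha$ occurs, and it has $e_\gamma=1$. Also $k\neq1$, because $m(\gamma)=1$. By \eqref{eq:three}, $h_{B_\varrho}=(1-y^{k\alpha})/(1-y^{a\alpha})$ with $a\in\{1,m\}$. The coefficients are nonnegative, so $a\mid k$ and $B_\varrho$ is finite-dimensional.

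Apply Lemma~\ref{lem:pbw} to $B_\varrho$. No $\beta_z$ equals $m\alpha$, since its height would be infinite. If $a=m$, this forces $k=m$. If $a=1$, one $\beta_z$ equals $\alpha$ and has height $m$, so $k\ge m$. If $k>m$, the next $\beta_z$ would be $m\alpha$. So $k=m$ in both cases.
\end{proof}

\section{The coefficients $H$}\label{sec:H}

Fix a prime $\ell\nmid q$, an isomorphism $\Ql\cong\C$, and a character $\chi$ of $\F_q^\times$ of order $n$. Let $g_i$ be the Gauss sum of $\chi^{M_{ii}}$. We use the theory of weights for perverse sheaves from \cite[\S5]{BBD}. Cohomology is always taken over $\overline\F_q$ or $\C$.

In each of the three settings below we have a curve $C$ and a finite set $S\subset C$. For each $\beta=\sum k_i\alpha_i\in Q_+$ we have a finite \'etale cover $X_\beta$ of $\Sym^\beta C=\prod\Sym^{k_i}C$, and a rational function $\Theta_\beta$ on $X_\beta$, defined up to $n$-th powers.

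\emph{The line.} Here $C=\A^1$ and $S=\emptyset$. The space $X_\beta=\A^\beta$ consists of the tuples of monic polynomials $c_i$ of degrees $k_i$, and
\[
\Theta_\beta=\prod_i\Res(c_i',c_i)^{M_{ii}}\prod_{i<j}\Res(c_i,c_j)^{M_{ij}}.
\]

\emph{The marked line.} This is the same, except that $S=\{0\}$ and $\Theta_\beta$ is multiplied by $\prod c_i(0)^{\lambda_i}$ for fixed $\lambda_i\in M_{ii}\Z$. It serves only as a local model.

\emph{A complete curve.} Let $C$ be the smooth projective curve with function field $F$. Fix divisors $E_1,\dots,E_r$ and nonzero differentials $\omega_1,\dots,\omega_r$. Fix also a divisor $\Pi$ of degree one disjoint from the $E_i$. Let $S$ be the union of the supports of $\Pi$, the $E_i$, and the divisors of the $\omega_i$. Let $X_\beta$ be the projective variety of tuples $(D_i,\cM_i)$, where $D_i$ is effective of degree $k_i$, $\cM_i\in\Pic C$, and $\cM_i^{m_i}\cong\mathcal O(D_i-E_i)$. It may be empty. Let $c_i$ be a rational section of $\cM_i^{m_i}$ with divisor $D_i-E_i$, and put
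\[
\Theta_\beta=\prod_i\Bigl(\frac{\Nm_{D_i}(dc_i/\omega_i)}{(\Nm_\Pi c_i)^{k_i}}\Bigr)^{M_{ii}}
\prod_{i<j}\Bigl(\frac{\Nm_{D_j}c_i}{(\Nm_\Pi c_i)^{k_j}}\Bigr)^{M_{ij}}.
\]
Here $\Nm_D$ is the product of the values on $D$. The expression does not depend on the scaling of the $c_i$. It is a section of the $n$-th power of a line bundle, since $n\mid m_iM_{ij}$.

In all three settings, let $X^\circ_\beta$ be the open set where the $r$ divisors are disjoint from each other and from $S$. Let $X_\beta^{\circ\circ}$ be the subset where they are also reduced. Write
\[
X_\beta^{\circ\circ}\xrightarrow{\ j_1\ }X_\beta^\circ\xrightarrow{\ j_2\ }X_\beta,\qquad j=j_2j_1.
\]
These maps are affine. On $X^{\circ\circ}_\beta$ take the tensor product of three rank one sheaves: the Kummer sheaf of $\chi(\Theta_\beta)$, the sign sheaf of $\prod S_{k_i}$, and the constant sheaf with Frobenius eigenvalue $\prod(-g_i/q)^{k_i}$. Let $\cL_\beta$ be its shift by $[|\beta|]$. It is perverse and pure of weight $0$.

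Put $\cI_\beta=j_{!*}\cL_\beta$, and let $H(x)=q^{|\beta|}\tr(\mathrm{Frob},\cI_{\beta,x})$ for $x\in X_\beta(\F_q)$. The multiple Dirichlet series is
\begin{equation}\label{eq:series}
\sum_\beta\sum_{x\in X_\beta(\F_q)}H(x)\prod_i q^{-k_is_i}
=\sum_\beta\tr\bigl(\mathrm{Frob},H_c^*(X_\beta,\cI_\beta)\bigr)u^\beta.
\end{equation}
Traces on graded spaces are alternating. For a complete curve, \eqref{eq:series} is $Z_F(\s)$. For the line it is \eqref{eq:Z}, which is Sawin's series in the variables $g_iq^{-s_i}$. By the evaluation of Gauss sums in \cite[\S2]{Saw}, the coefficient for squarefree $c_1\cdots c_r$ is
\[
H(c_1,\dots,c_r)=\prod_ig(1,c_i;\chi^{M_{ii}})\prod_{i<j}\Bigl(\frac{c_i}{c_j}\Bigr)^{M_{ij}},
\]
as in \cite{CG}.

A geometric point of $X_\beta$ lies over a divisor $\sum\beta_\p\,\p$ with $\beta_\p\in Q_+$. We stratify $X_\beta$ by the $\beta_\p$ for $\p\in S$ and the multiset of the other $\beta_\p$. For $\gamma_1,\dots,\gamma_a\in Q'_+$ there is a finite map
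\[
\nu\colon X_\beta\times C^a\longrightarrow X_{\beta+\gamma_1+\dots+\gamma_a}.
\]
It adds $\gamma_1\p_1+\dots+\gamma_a\p_a$ to the divisor; on a complete curve, adding $\gamma\p$ replaces $\cM_i$ by $\cM_i(\gamma_i\p/m_i)$. The next lemma is the geometric form of twisted multiplicativity.

\begin{lemma}\label{lem:local}
Let $x\in X_\beta$ lie over $\sum\beta_\p\,\p$, and choose local coordinates at the points $\p$.
\begin{enumerate}
\item \'Etale locally at $x$ we have $X_\beta\cong\prod_\p\A^{\beta_\p}$ and $\cL_\beta\cong(\boxtimes_\p\cL_{\beta_\p})\otimes\cE$, where $\cE$ is the Kummer sheaf of a unit. The factor at $\p$ is that of the line if $\p\notin S$, and that of a marked line if $\p\in S$.
\item Suppose that $\p\notin S$ and $\beta_\p\in Q'$. Along the stratum of $x$, the sheaf $\cE$ is the pullback of the corresponding sheaf for the point obtained by deleting $\beta_\p\,\p$.
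\end{enumerate}
\end{lemma}

\begin{proof}
In a coordinate $z$ at $\p$, write $c_i=\varepsilon_{i}\,z^{-\ord_\p E_i}f_{i}(z)$, with $\varepsilon_i$ a unit and $f_i$ monic with roots near $0$. Each norm is a product over $\p$. The $f_i$ contribute the resultants for the line. The divisors $E_j$, $\Pi$ and $\operatorname{div}\omega_i$ contribute powers of $f_i(0)$ with exponents in $M_{ii}\Z$. What remains is a unit. This proves (1).

Now delete $\gamma\p$, where $\gamma=\beta_\p\in Q'$. Along the stratum, the part of the unit coming from $\p$ is a product of functions raised to the powers $\gamma_jM_{ij}$. At the other points, $c_i$ changes by a $\gamma_i$-th power, and $k_j$ changes by $\gamma_j$. By \eqref{eq:central}, all these changes are $n$-th powers. This proves (2).
\end{proof}

At general points of $C$ we take one fixed separating function as coordinate. In (2) we use the evident $n$-th roots, obtained by dividing the exponents by $n$. The resulting isomorphisms are symmetric in the deleted points. They are also compatible with letting two deleted points come together, since the exponents are additive.

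\section{An auxiliary sheaf}\label{sec:G}

Define perverse sheaves on $X_\beta$ by
\[
\cF_\beta=j_{2!}\,j_{1*}\cL_\beta,\qquad \cG_\beta=\operatorname{im}\bigl(\cF_\beta\to j_*\cL_\beta\bigr).
\]
All direct images are derived. The sheaf $j_*\cL_\beta$ has weights $\ge0$ and has no subobject supported on the boundary, so its weight $0$ part is $\cI_\beta$. Hence $\cI_\beta\subset\cG_\beta$, and every other constituent of $\cG_\beta$ is a constituent of $\cF_\beta$ of positive weight.

Lemma~\ref{lem:local}(1) holds equally for $\cK=\cF$ and $\cK=\cG$. Call a constituent \emph{minimal} if it is supported on the smallest stratum. For the line this stratum is the diagonal $\{c_i=(t-a)^{k_i}\}$, and for the marked line it is the origin. The sheaves on the line are translation invariant. It follows that all constituents are lisse along the strata, and that:
\begin{itemize}
\item[$(*)$] After ordering the points of a stratum, the constituents of $\cK_\beta$ supported on its closure restrict to the tensor products of minimal constituents of the $\cK_{\beta_\p}$, twisted by $\cE$.
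\end{itemize}

\begin{prp}\label{prp:min}
Let $\beta\ne0$. On the line, $\cF_\beta$ has a minimal constituent of positive weight only if $\beta\in Q'$. Any such constituent is the constant sheaf $\Ql[1]$ on the diagonal. On the marked line, $\cF_\beta$ has no minimal constituent of positive weight.
\end{prp}

\begin{proof}
We begin with the line and induct on $|\beta|$. Call a Frobenius eigenvalue \emph{small} if it has weight $\le-1$, or if it equals $1$ and $\beta\in Q'$. We first check that the stalk of $\cF_\beta$ at the origin has only small eigenvalues, as a virtual Frobenius module.

If $\beta$ involves two simple roots, the stalk is zero. If $\beta=k\alpha_i$, then $\cF_\beta=j_*\cL_\beta$. By homogeneity its stalk is $H^*(X^{\circ\circ}_\beta,\cL_\beta)$. This is dual to the compactly supported cohomology of the same sheaf for $\bar\chi$, whose traces are the coefficients of Kubota's series. With $u=q^{1-s}$ and $m=m_i$, that series is \cite{Ho,Pa}
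\[
\sum_{c\ \mathrm{monic}}\frac{g(1,c;\chi^{M_{ii}})}{|c|^s}=\frac{(1+g_iu)(1-u^m)}{1-qu^m}.
\]
This holds for $\bar\chi$ as well, and over all finite extensions of $\F_q$. Inverting the eigenvalues, we find that the stalks have generating series
\[
\frac{(1+g_iu/q)(1-u^m)}{1-u^m/q}.
\]
The eigenvalue $1$ occurs only for $k=m$, and all other eigenvalues have weight $\le-1$.

Next consider a constituent of $\cF_\beta$ that is not minimal. Apply $(*)$, the induction hypothesis, and Lemma~\ref{lem:local}(2) at the points carrying a factor of positive weight. We see that it is a constituent of some
\[
\nu_*\bigl(\cP\boxtimes\Ql[a]\bigr),\qquad \nu\colon\A^{\beta'}\times\A^a\to\A^\beta,
\]
where $\cP$ is perverse, translation invariant, and pure of weight $\le0$. If $\beta'\ne0$, the stalk of $\cP$ at the origin lies in degrees $\le-1$, so it has weights $\le-1$. If $\beta'=0$, then $\cP$ is trivial and $\beta\in Q'$. In both cases the displayed sheaf has only small eigenvalues at the origin. It is pure, hence geometrically semisimple, so the same holds for its constituents.

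By subtraction, the sum of the minimal constituents has only small eigenvalues. Their stalks all lie in degree $-1$, so there is no cancellation among them. Each is a geometrically constant sheaf of rank one on the diagonal, shifted by $[1]$. So it has weight $\le0$ unless its eigenvalue is $1$ and $\beta\in Q'$.

On the marked line we argue in the same way. The stalk of $\cF_\beta$ at the origin is zero. By induction and the case of the line, the constituents that are not minimal have stalks of weights $\le0$ there. The minimal constituents are skyscraper sheaves in degree $0$, so they have weights $\le0$.
\end{proof}

On the line, the minimal part of $\gr^W_1\cG_\gamma$ is therefore $\fl_\gamma[1]$, where $\fl_\gamma$ is a vector space with unipotent Frobenius action. It vanishes unless $\gamma\in Q'_+$. Put $\fl=\bigoplus\fl_\gamma$ and $e_\gamma=\dim\fl_\gamma$.

For the line or a complete curve, let $\cN$ be the constant complex $\fl[1]$ on $C$. Let $\cI\star\Sym^a\cN$ be the $S_a$-invariants of $\nu_*(\cI\boxtimes\cN^{\boxtimes a})$, with Koszul signs. Put $\cH=\bigoplus_\beta H_c^*(X_\beta,\cI_\beta)$. Choose a basis of $\fl\otimes H^*_c(C)[1]$ that is homogeneous for both gradings, and regard its elements $w$ as supercommuting variables.

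\begin{prp}\label{prp:weight}
We have $\gr^W_a\cG\cong\cI\star\Sym^a\cN$. Hence the first page of the weight spectral sequence of $\cG$ is
\[
K=\cH\otimes\Sym\bigl(\fl\otimes H_c^*(C)[1]\bigr).
\]
Its differential has the form
\begin{equation}\label{eq:diff}
\sum_wT_w\,\frac{\partial}{\partial w}+\sum_{w,w',w''}c_{w,w'}^{w''}\;w''\frac{\partial^2}{\partial w\,\partial w'},
\end{equation}
with $T_w\in\operatorname{End}\cH$ and scalars $c_{w,w'}^{w''}$. The scalar vanishes unless the degrees of $w''$ in $Q$ and in $H_c^*(C)$ are the sums of those of $w$ and $w'$.
\end{prp}

\begin{proof}
By Proposition~\ref{prp:min}, the minimal constituents of $\cG_\beta$ for $\beta\ne0$ are the $\cL_{\alpha_i}$ and those of the $\fl_\gamma[1]$, all on the unmarked line. By $(*)$ and Lemma~\ref{lem:local}(2), the sheaves $\gr^W_a\cG$ and $\cI\star\Sym^a\cN$ are built from the same strata, with the same local systems on them. Both are sums of the intermediate extensions of these local systems. For the first this holds by purity, and for the second because $\nu$ is finite. So they are isomorphic, and the K\"unneth formula gives $K$.

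The differential is induced by the extension classes $\delta_a\colon\gr_a^W\cG\to\gr^W_{a-1}\cG[1]$, which we compute over $\overline\F_q$. Put $\kappa=\delta_1\colon\cI\star\cN\to\cI[1]$.

On the line, consider the component $\gr_2^W\cG_\gamma\to\fl_\gamma[2]$ of $\delta_2$. It vanishes on the summands $\cI_{\beta}\star\Sym^2\cN$ with $\beta\ne0$, because their stalks on the diagonal lie in degrees $\le-3$. On the remaining summand it is restriction to the diagonal, followed by a graded linear map $\fl\otimes\fl\to\fl$. The same recipe defines a map $\varpi\colon\Sym^2\cN\to\cN[1]$ on $C$.

Let $\delta_a'$ be the sum of $\kappa$, applied to each of the $a$ factors in turn, and $\varpi$, applied to each pair of factors. On cohomology, restriction to the diagonal is the cup product. So $\delta_a'$ induces an operator of the form \eqref{eq:diff}, and it suffices to prove $\delta_a=\delta_a'$.

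Compare the components between two simple summands. Their supports are different, since the numbers of multiple points differ. An extension of two simple perverse sheaves is the intermediate extension of its restriction to any open set meeting both supports. So the component vanishes unless one support contains the other. In that case, shrink until the smaller support is a smooth closed stratum. By adjunction the component is then a map of local systems on that stratum, so it is determined \'etale locally at a general point.

At such a point, $\cG$ is the external product of a shifted local system and of sheaves $\cG_{\gamma_1},\dots,\cG_{\gamma_k}$ on the line. Its weight filtration is the tensor product filtration, so $\delta_a$ obeys the Leibniz rule. The summands supported on the stratum have the factors $\fl_{\gamma_1}[1],\dots,\fl_{\gamma_k}[1]$. If such a summand is the source, each term of the Leibniz rule is the map $\fl_\gamma[1]\to\cI_\gamma[1]$ in one factor. This is the local form of $\kappa$. If it is the target, each term is the map $\gr^W_2\cG_\gamma\to\fl_\gamma[2]$ in one factor, which is $\varpi$. Hence $\delta_a=\delta_a'$.
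\end{proof}

We now bound the cohomology of $\cG$. Put
\[
P_\cG(t,y)=\sum_{j,\beta}\dim H_c^j(X_\beta,\cG_\beta)\,t^jy^\beta.
\]
We use the following results of \cite[\S3.3 and Ch.~4]{KS}. Bialgebras $R$ correspond, by an equivalence of categories, to factorizable systems $\cK$ of $Q$-graded perverse sheaves on the symmetric powers of $\C$. The space $R_\beta$ is the cohomology of $\cK_\beta$ with support in the real divisors; this lies in degree $0$ and is exact in $\cK$. The stalk of $\cK_\beta$ at the origin has $H^{-j}=\Tor^R_j(\C,\C)_\beta$. Verdier duality corresponds to graded duality. The systems $j_*\cL$ and $j_{!*}\cL$ correspond to $\Sh$ and $B$.

Here we regard sheaves on $\A^\beta(\C)$ as sheaves on $\Sym^{|\beta|}\C$, through the finite map that forgets the index $i$. For a suitable $\zeta$, the monodromy of $\cL$ is $-\zeta^{M_{ii}}$ when two roots of $c_i$ are exchanged. It is $\zeta^{M_{ij}}$ when a root of $c_i$ circles a root of $c_j$. This is the local system that \cite{KS} attaches to the bicharacter of Section~\ref{sec:hopf}.

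\begin{prp}\label{prp:betti}
For the line, $P_\cG=P_A$ and $h_A=h_B\prod(1-y^\gamma)^{-e_\gamma}$. For a complete curve, $P_\cG(\sqrt q,y)$ converges on $\Omega^+$.
\end{prp}

\begin{proof}
\emph{Passage to $\C$.} Take a complete curve, and push all sheaves forward along the \'etale map to $\Sym^\beta C$. The local system underlying $\cL_\beta$ then has rank bounded independently of $\beta$, and its monodromy has order prime to $q$. Lift $(C,S)$ to the Witt vectors of $\overline\F_q$.

The space of ordered configurations on $C\smallsetminus S$ has a Fulton--MacPherson compactification. This is proper over $\Sym^\beta C$, and its boundary has relative normal crossings. The local system is tame, so it lifts equivariantly. Both $\cF$ and $j_*\cL$ are obtained from it in the same way: extend by $*$ along some boundary components and then by $!$ along the others, push forward, and take invariants under $\prod S_{k_i}$. Such extensions are locally acyclic and commute with base change \cite{Il}.

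Thus nearby cycles carry the generic fibers of $\cF$ and $j_*\cL$ to their special fibers. Nearby cycles are exact on perverse sheaves, so the same holds for the image $\cG$, and similarly for $\cI$. By proper base change, we may compute Betti numbers over $\C$. For the line, apply this argument to the extensions by zero to $\Sym^\beta\mathbb P^1$.

\emph{The line.} The system $\cF$ is factorizable; let $R$ be its bialgebra. If $\beta$ involves two simple roots, the stalk of $\cF_\beta$ at the origin is zero, so $\Tor^R_1(\C,\C)_\beta=0$. Thus $R$ is generated in the degrees $k\alpha_i$. In these degrees $R\to\Sh$ is an isomorphism. The image of $R$ is therefore $U$, and $\cG$ corresponds to $U$.

By homogeneity, $H_c^*(\A^\beta,\cG_\beta)$ is dual to the stalk at the origin of the Verdier dual of $\cG_\beta$. Hence $P_\cG=P_A$. In the same way, the Euler characteristics of $\cH$ have generating series $h_B^{-1}$. Taking Euler characteristics in Proposition~\ref{prp:weight} gives $h_A^{-1}=h_B^{-1}\prod(1-y^\gamma)^{e_\gamma}$.

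\emph{A complete curve.} Cut $C(\C)$ into the points of $S$, some number $k$ of open arcs, and one open disc. Stratify $\Sym^\beta C$ by the degrees of the divisor on these cells. The strata are contractible. So by Lemma~\ref{lem:local}(1), the restriction of $\cG$ to each stratum is a sum of boundedly many copies of an external product over the cells.

The disc contributes $P_A(t,y)$ to compactly supported cohomology. Each arc contributes $h_A(y)$, by duality and the description of $R_\beta$ above. Hence
\[
P_\cG(t,y)\preceq\mathrm{const}\cdot P_A(t,y)\,h_A(y)^k\prod_{\p\in S}P_\p(t^{-1},y).
\]
Here $P_\p(t,y)=\sum\dim H^{-j}(\cG_{\beta,0})\,t^jy^\beta$ records the stalks at the origin of the marked line at $\p$.

By Proposition~\ref{prp:A}, it remains to show that $P_\p(1,y)$ converges on $\Omega^+$. Regard the marked point as the root of an extra monic polynomial $c_0$ of degree one. This adds a letter $x_0$, and gives bialgebras $\widetilde U$ and $\widetilde A$. By translation invariance, $P_\p(1,y)$ is the coefficient of $y_0$ in $P_{\widetilde U}(1,\cdot)$.

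Since $\widetilde A$ is generated in height one, its parts of degree $0$ and $1$ in $x_0$ are $A$ and $Ax_0A$. Apply Lemma~\ref{lem:pbw} to $\widetilde U$. The sum of $y^{\beta_z}$ over the $z$ of degree $0$ in $x_0$ is at most $h_A(y)$. Over those of degree $1$ it is at most $y_0h_A(y)^2$. On $\Omega^+$ all $y_i<1$ and $h_A(y)<\infty$, so the required coefficient is finite.
\end{proof}

\section{The multiple Dirichlet series}\label{sec:mds}

Put
\[
D(\s)=\prod_{\gamma\in Q'_+}(1-qu^\gamma)^{e_\gamma}.
\]
By Proposition~\ref{prp:betti} and Lemma~\ref{lem:e}, this product is holomorphic on $Y$. Its zeros lie on the hyperplanes of Theorem~\ref{thm:intro}, and those attached to real roots are simple. So Theorem~\ref{thm:intro} follows from the next statement.

\begin{theorem}\label{thm:main}
The power series $D(\s)Z(\s)$ converges absolutely on $\Omega$. For every $F$, and every choice of $E_i$, $\omega_i$ and $\Pi$, the power series $D(\s)Z_F(\s)$ converges absolutely on $\Omega^+$.
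\end{theorem}

\begin{proof}
Take first the line. Here $H_c^*(C)=H_c^2(C)=\Ql(-1)$, so $K=\cH\otimes\Lambda(\fl(-1))$. The graded trace of Frobenius on $K$ is $DZ$, and it equals the graded trace on $H_c^*(\cG)$. The part of $K$ of cohomological degree $j$ coming from $\gr_a^W\cG_\beta$ has weights at most $j+a$. By \eqref{eq:ext}, $a=o(|\beta|)$. So the coefficient of $u^\beta$ in $DZ$ has absolute value at most
\[
q^{o(|\beta|)}\sum_jq^{j/2}\dim H_c^j(\A^\beta,\cG_\beta).
\]
Since $\Omega$ is open, Propositions~\ref{prp:A} and~\ref{prp:betti} give the assertion.

Now let $C$ be complete, of genus $g$. The $X_\beta$ are projective, so the weight spectral sequence degenerates at the second page. Thus the cohomology of $K$ has Poincar\'e series $P_\cG$. The variables coming from $H^0(C)$ and $H^2(C)$ are exterior. Those coming from $H^1(C)$ are polynomial and have cohomological degree $0$. List the latter as $w_1,w_2,\dots$, so that their degrees $\gamma_1,\gamma_2,\dots\in Q'_+$ have nondecreasing height.

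Let $K^{(k)}\subset K$ be the part not involving $w_1,\dots,w_k$. Consider a term of \eqref{eq:diff} with $w''=w_i$. One of $w,w'$ must then come from $H^1(C)$, and it has smaller height than $w_i$. So this term vanishes on $K^{(i-1)}$. It follows that each $K^{(k)}$ is a subcomplex, and that $\partial/\partial w_k$ commutes with the differential on $K^{(k-1)}$. We obtain exact sequences of complexes
\[
0\longrightarrow K^{(k)}\longrightarrow K^{(k-1)}\xrightarrow{\ \partial/\partial w_k\ }K^{(k-1)}\longrightarrow0.
\]
By the long exact sequence, the Poincar\'e series of the cohomology of $K^{(k)}$ is at most $1+ty^{\gamma_k}$ times that of $K^{(k-1)}$.

In each degree $\beta$, the $K^{(k)}$ stabilize to
\[
K'=\cH\otimes\Lambda\bigl(\fl\otimes(H^0(C)\oplus H^2(C))\bigr).
\]
The cohomology of $K'$ therefore has Poincar\'e series
\begin{equation}\label{eq:Kprime}
P'(t,y)\preceq P_\cG(t,y)\prod_\gamma(1+ty^\gamma)^{2ge_\gamma}.
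\end{equation}
By Proposition~\ref{prp:betti} and Lemma~\ref{lem:e}, $P'(\sqrt q,y)$ converges on $\Omega^+$.

The subcomplex $K'$ is stable under Frobenius, and its graded trace is
\begin{equation}\label{eq:trace}
D(\s)Z_F(\s)\prod_\gamma(1-u^\gamma)^{e_\gamma}.
\end{equation}
This trace can be computed on the cohomology of $K'$. Only exterior variables remain in $K'$. So by \eqref{eq:ext}, its weights in bidegree $(j,\beta)$ are at most $j+o(|\beta|)$. As before, \eqref{eq:Kprime} shows that \eqref{eq:trace} converges absolutely on $\Omega^+$. The series $\prod(1-u^\gamma)^{-e_\gamma}$ also converges absolutely there, and the theorem follows.
\end{proof}

\section{Examples and comments}\label{sec:ex}

\subsection{Functional equations}
Suppose that $-M_{ij}/M_{ii}<m_i$ for all $i\neq j$. Sawin and Whitehead \cite{SW} then prove a functional equation for each simple reflection $\sigma_i\in W$. It relates the subseries of $Z$ with degrees in fixed congruence classes, at $\s$ and at $\sigma_i\s$, through a matrix of rational functions of $q^{-s_i}$. These subseries are linear combinations of imaginary translates of $Z$. Since $\Omega$ is $W$-invariant and convex, the equations hold as identities of meromorphic functions on all of $\Omega$. We have not treated functional equations for $Z_F$.

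\subsection{Quadratic series}
Take $n=2$ and the star-shaped diagram with $k$ outer nodes, which belongs to the $k$-th moment of quadratic $L$-functions. Theorem~\ref{thm:intro} continues $Z_F$ to the region $\re s_i>1+\log_q(k+1)$, for every $F$. The first pole of the central variable is at $\re s=3/2$. So the region passes it once $q>(k+1)^2$, whatever the genus.

\subsection{A sextic series}
Take the hyperbolic root system with $\|a\alpha_1+b\alpha_2\|^2=a^2-3ab+b^2$, and let $n=6$. This form is divisible by $2$ only when $a$ and $b$ both are, and the same holds for $3$. Imaginary roots have height at least $2$, so $m(\beta)|\beta|\ge12$ for every imaginary $\beta$. Hence $\Omega^+$ contains the region $\re s_i>1+\max(1/12,\log_q2)$.

\subsection{The Tits cone}
Two gaps separate Theorem~\ref{thm:intro} from a continuation to the whole Tits cone in indefinite type. The first is the restriction to $Y$, which arises because we bound traces by Betti numbers. To go further by this method one would need smaller Betti numbers, or cancellation among Frobenius eigenvalues for fixed $q$. The second is condition \eqref{eq:cond}, needed when $n$ is not a prime power. It could be dropped if $\Tor_j^A(\C,\C)_\beta\ne0$ implied $j=o(|\beta|)$ for every $n$. We do not know whether this is true.

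\end{document}
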